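\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Matrix $k$-tone functions of fixed order]{Hankel conditions for matrix $k$-tone functions of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the Hankel matrix of derivatives that governs matrix $k$-tonicity of order $n$, for all $k$ and $n$. Its size is $1+\sum_{l=1}^{n-1}\min(l,\lceil k/2\rceil)$, which exceeds $n$ when $k,n\geq 3$. Semi-definiteness of this matrix is necessary, and definiteness at a point is sufficient near that point. If $k\leq 4$ or $n=2$, semi-definiteness is sufficient on any interval; this extends the known characterizations of matrix monotonicity and convexity. In general it is not: for large $n$ and $k$, matrix $k$-tonicity of order $n$ can fail to be a local property.
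\end{abstract}

\subjclass[2020]{Primary 26A48; Secondary 26A51, 47A63}
\keywords{Matrix $k$-tone functions, matrix convex functions, Hankel matrices}

\maketitle

\section{Introduction}

Let $I$ be an open interval, and let $k\geq 1$ and $n\geq 2$ be integers. Following Franz, Hiai and Ricard \cite{FHR}, call $f:I\to\R$ \emph{matrix $k$-tone of order $n$} if, whenever $A\leq B$ are $n\times n$ Hermitian matrices with spectra in $I$, all divided differences of order $k$ of $s\mapsto f((1-s)A+sB)$ on $[0,1]$ are positive.\footnote{Positive matrices are allowed to be singular.} For $k=1$ this is the $n$-monotonicity of Loewner \cite{Low}, and for $k=2$ it is equivalent to the $n$-convexity of Kraus \cite{Kra}.

These two classes can be recognized from Taylor coefficients. With $k$ understood, write
\[
H_e(t)=\left(\frac{f^{(i+j+k)}(t)}{(i+j+k)!}\right)_{0\leq i,j\leq e}.
\]

\begin{thm}[Dobsch, Donoghue, Hansen--Tomiyama, Hein\"avaara]\label{old}
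Let $k\in\{1,2\}$. A smooth $f:I\to\R$ is matrix $k$-tone of order $n$ exactly when $H_{n-1}$ is positive throughout $I$.
\end{thm}

The monotone case is from \cite{Dob,Don}. In the convex case Hansen and Tomiyama \cite{HT} proved necessity, as well as sufficiency near a point of definiteness, and Hein\"avaara \cite{Hei} proved the full statement. It follows that both properties are \emph{local}: they pass from two overlapping intervals to their union. For higher $k$ one direction is known.

\begin{thm}[Franz--Hiai--Ricard {\cite[Theorem 2.1]{FHR}}]\label{fhr}
If $f$ is matrix $k$-tone of order $n$, then $f\in C^{k+2n-4}(I)$ and $H_{n-1}$ is positive almost everywhere.
\end{thm}

The functions that are $k$-tone of every order are described in \cite{FHR}, and the analogous problem for traces is solved in \cite{Hei3}. A treatment of $k$-tonicity of fixed order was announced at the end of \cite{Hei}, but to our knowledge none has appeared; the sequel \cite{Hei2} concerns monotonicity and convexity.

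It turns out that $H_{n-1}$ is the wrong matrix once $k,n\geq3$. Throughout the paper
\[
m=\lceil k/2\rceil,\qquad d=d(n,k)=\sum_{l=1}^{n-1}\min(l,m).
\]
Thus $d=n-1$ for $k=1,2$, $d=2n-3$ for $k=3,4$, and $d=n(n-1)/2$ for $k\geq 2n-3$.

\begin{thm}\label{main}
Let $f:I\to\R$ be smooth.
\begin{enumerate}[(i)]
\item If $f$ is matrix $k$-tone of order $n$, then $H_d$ is positive throughout $I$.
\item If $H_d(t_0)$ is positive definite, then $f$ is matrix $k$-tone of order $n$ on some open interval containing $t_0$.
\item If $k\leq4$ or $n=2$, then $f$ is matrix $k$-tone of order $n$ on $I$ if and only if $H_d$ is positive throughout $I$.
\end{enumerate}
\end{thm}

Part (iii) contains Theorem \ref{old}. Since Taylor coefficients at a point can be prescribed, (ii) shows that $d$ is the largest possible index in (i), for every $n$ and $k$. Part (i) shows that the converse of Theorem \ref{fhr} is false for $k,n\geq3$, and it raises the regularity there to $C^{k+2d-2}$ (Theorem \ref{complete}).

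One would now expect (iii) to hold without restrictions. It does not, and no other local condition can replace it.

\begin{thm}\label{failure}
For every sufficiently large $n$ there is $k_0(n)$ with the following property. If $k\geq k_0(n)$, there are a bounded open interval $I$ and a polynomial $f$ such that $H_d$ is positive definite on the closure of $I$, but $f$ is not matrix $k$-tone of order $n$ on $I$.
\end{thm}

\begin{cor}\label{local}
Matrix $k$-tonicity of order $n$ is a local property if $k\leq 4$ or $n=2$. It is not a local property if $n$ is sufficiently large and $k\geq k_0(n)$.
\end{cor}

We do not decide locality for the remaining pairs $(n,k)$.

\section{Necessity of the Hankel condition}

\subsection{Pencils and rational functions}

Until Section \ref{last}, $f$ is smooth. As in \cite{Hei2}, we pair $f$ with rational functions that vanish at infinity and have their poles in $I$, by extending $\langle f,(z-t)^{-j-1}\rangle=f^{(j)}(t)/j!$ linearly. In terms of divided differences,
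\begin{equation}\label{pairing}
\left\langle f,\frac{N(z)}{(z-\tau_0)\cdots(z-\tau_j)}\right\rangle=[\tau_0,\ldots,\tau_j]_{fN},\qquad \deg N\leq j.
\end{equation}
Hence $\langle f,r\rangle$ is continuous under pointwise convergence of $r$ near infinity, as long as the degree of $r$ stays bounded and its poles stay in a compact subset of $I$.

\begin{lem}\label{cone}
Suppose $H_e$ is positive on $I$. If $N$ is a polynomial of degree at most $2e$ that is non-negative on $\R$, and $D$ is a monic polynomial of degree $k+2e+1$ with all zeros in $I$, then $\langle f,N/D\rangle\geq0$.
\end{lem}
\begin{proof}
By \eqref{pairing} and the mean value theorem for divided differences, we may assume $D=(z-t)^{k+2e+1}$. As $N$ is a sum of squares, $N/D$ is a sum of terms $(z-t)^{-k-1}(\sum_{i=0}^e c_i(z-t)^{-i})^2$. Such a term contributes $c^TH_e(t)c$.
\end{proof}

A \emph{pencil on $I$} is a matrix function $L(z)=zB-C$ with $B$ positive definite, $C$ Hermitian, and all zeros of $\det L$ in $I$. Equivalently, $L(z)=X^{-1/2}(z-A)X^{-1/2}$ with $X$ positive definite and $A$ Hermitian with spectrum in $I$. The Daleckii--Krein formula reads
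\[
\frac1{k!}\frac{d^k}{ds^k}f(A+sX)\Big|_{s=0}=X^{-1/2}\langle f,L^{-k-1}\rangle X^{-1/2}.
\]
Positivity of these derivatives is equivalent to $k$-tonicity \cite[Proposition 2.6]{FHR}. So $f$ is matrix $k$-tone of order $n$ if and only if
\begin{equation}\label{criterion}
\langle f,v^*L^{-k-1}v\rangle\geq0\quad\text{for all $n\times n$ pencils $L$ on $I$ and all $v\in\C^n$.}
\end{equation}

\subsection{Vectors with poles}

We shall trade the size of the pencil in \eqref{criterion} for poles of the vector.

Let $L$ be a real symmetric $j\times j$ pencil on $I$, where $1\leq j\leq n$, and let $\mu\in I$ be such that $L(\mu)$ has simple eigenvalues. The spectral projections $\Pi_1(z),\ldots,\Pi_j(z)$ of $L(z)$ are analytic near $\mu$. Assign each of the numbers $\min(l,m-1)$, $0\leq l<n-j$, to one of the indices $1,\ldots,j$, and let $E_i$ be the sum of those assigned to $i$. A real rational vector function $V$ is \emph{admissible} if it is bounded at infinity, has no pole other than $\mu$, and each $\Pi_iV$ has a pole of order at most $n-j+E_i$ at $\mu$.

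\begin{lem}\label{poles}
If $f$ is matrix $k$-tone of order $n$ and $V$ is admissible, then $\langle f,V^TL^{-k-1}V\rangle\geq0$.
\end{lem}
\begin{proof}
For $j=n$ this is \eqref{criterion}. Let $j<n$ and assume the claim for $j+1$. Write $\zeta=z-\mu$, and suppose that the last number $e=\min(n-j-1,m-1)$ is assigned to the index $1$. Let $E_i'$ be the sums without this number, and put $o_i=n-j-1+E_i'$.

\emph{Splitting the pole.} Take a real $\mu'\neq\mu$ near $\mu$, and replace $V$ by $V(\infty)$ plus the principal parts at $\mu$ and $\mu'$ of $\sum_i(\zeta/(z-\mu'))^{o_i}\Pi_iV$. By Cauchy's formula on a small circle around $\mu$, this tends to $V$ as $\mu'\to\mu$. So we may assume
\[
V=V'+\theta/\zeta^{e+1}.
\]
Here $V'$ is bounded at infinity, its only pole is $\mu'$, and $\Pi_iV'$ has order at most $o_i$ there. The vector $\theta$ is a polynomial of degree at most $e$ with $\Pi_1\theta\equiv\theta$ modulo $\zeta^e$. By a further perturbation we may assume $\theta(\mu)\neq0$.

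\emph{Generating the pole at $\mu$.} For small $\gamma>0$ there are real polynomials $\theta_\gamma\to\theta$ of degree at most $e$ and scalar polynomials $\sigma_\gamma$ such that
\begin{equation}\label{ift}
(L-\sigma_\gamma)\theta_\gamma+\gamma^2\,\bigl(\theta_\gamma(\mu)^T\theta_\gamma\bigr)\frac{\theta_\gamma-\theta_\gamma(\mu)}{\zeta}\equiv0\pmod{\zeta^e}.
\end{equation}
For $e=0$ there is nothing to solve. Otherwise $\theta$ solves \eqref{ift} at $\gamma=0$, with $\sigma_0$ a Taylor polynomial of the first eigenvalue. Vary the coefficients of $1,\zeta,\ldots,\zeta^{e-1}$ in $\sigma_0$ and $\theta$, the latter orthogonally to $\theta(\mu)$. The Jacobian is block triangular with diagonal blocks $(\dot\theta,\dot\sigma)\mapsto(L(\mu)-\sigma_0(\mu))\dot\theta-\dot\sigma\theta(\mu)$. These are invertible because the eigenvalue is simple, so the implicit function theorem applies.

Put $a=\gamma\theta_\gamma(\mu)$ and $L_\gamma=L-aa^T/\zeta$. Then \eqref{ift} says that
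\[
L_\gamma\theta_\gamma=\bigl(\sigma_\gamma-\gamma^2\theta_\gamma(\mu)^T\theta_\gamma/\zeta\bigr)\theta_\gamma+O(\zeta^e).
\]
Also, $L_\gamma$ maps an analytic vector to an analytic vector plus a multiple of $a/\zeta$. By induction on $b$, for $0\leq b\leq e$ the vector $L_\gamma^ba/\zeta$ has the same principal part as $\varphi_b\theta_\gamma/\zeta^{b+1}$, for some scalar analytic $\varphi_b$ with $\varphi_b(\mu)\neq0$. Solving a triangular system, we find real $c_b$ such that
\[
\theta_\gamma/\zeta^{e+1}=U+(z-\mu')^{-e}\sum_{b=0}^ec_bL_\gamma^ba/\zeta
\]
with $U$ analytic at $\mu$. This $U$ is bounded at infinity, and its only pole is $\mu'$, of order at most $e$.

\emph{Adding a dimension.} For small $\gamma$ and any $\delta>0$,
\[
\widehat L=\begin{pmatrix}1&0\\0&\delta^{-1/2}\end{pmatrix}\begin{pmatrix}L&a\\a^T&\zeta\end{pmatrix}\begin{pmatrix}1&0\\0&\delta^{-1/2}\end{pmatrix}
\]
is a pencil on $I$ of size $j+1$, and the zeros of its determinant do not depend on $\delta$. Let $\mathbf e$ be the last coordinate vector. By block inversion, as $\delta\to0$,
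\begin{equation}\label{limits}
\widehat L^{-1}\to L_\gamma^{-1}\oplus0,\qquad-\delta^{-1/2}\widehat L^{-1}\mathbf e\to(L_\gamma^{-1}a/\zeta,0).
\end{equation}
Likewise $(\widehat L-s)^{-1}\to(L_\gamma-s)^{-1}\oplus0$. Thus, if $\gamma$ and then $\delta$ are small, $\widehat L(\mu')$ has simple eigenvalues, $j$ of them near those of $L(\mu')$. The corresponding projections $\widehat\Pi_i$ tend to $\Pi_i\oplus0$, uniformly near $\mu'$, as first $\delta\to0$ and then $\gamma\to0$.

Let $\widehat V'$ be $(V'(\infty),0)$ plus the principal part at $\mu'$ of $\sum_i\widehat\Pi_i(\Pi_iV',0)$. Since $e\leq n-j-1$, the vector
\[
\widehat V=\widehat V'+(U,0)-\delta^{-1/2}(z-\mu')^{-e}\sum_{b=0}^ec_b\widehat L^b\mathbf e
\]
is admissible for $\widehat L$ and $\mu'$. Since $e<m$, \eqref{limits} gives $\widehat L^{-m}\widehat V\to(L^{-m}V,0)$ in the same iterated limit. As $k+1$ is $2m$ or $2m+1$, it follows that $\widehat V^T\widehat L^{-k-1}\widehat V\to V^TL^{-k-1}V$. The induction hypothesis finishes the proof.
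\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Take $j=1$, $L=z-t$ and $\mu=t$. The permitted order of the pole is $n-1+\sum_{l=0}^{n-2}\min(l,m-1)=d$. For $V=\sum_{i=0}^dc_i(z-t)^{-i}$, Lemma \ref{poles} gives $c^TH_d(t)c\geq0$.
\end{proof}

\section{Sufficiency of the Hankel condition}

\subsection{Short intervals}

Let $\sigma=(k+1)/2$, which is $m$ or $m+1/2$. For Hermitian $A$, positive definite $X$ and $v\in\C^n$, define
\[
T(x)=X^{1/2}(1-xA)^{-1}X^{1/2},\qquad w(x)=X^{\sigma-m}T(x)^mv=\sum_{j\geq0}w_jx^j.
\]
The next estimate is uniform in $X$, however badly $X$ is conditioned.

\begin{lem}\label{jet}
There is $C=C(n,k)$ such that $\max_{|x|\leq1/2}|w(x)|\leq C\sum_{j=0}^d|w_j|$ whenever the spectrum of $A$ lies in $[-1,1]$.
\end{lem}
\begin{proof}
Write $\|\cdot\|$ for the maximum over the disc $|x|\leq1/2$. Set $W_0=1$ and
\begin{gather*}
W_i=Tv\wedge\cdots\wedge T^iv\quad(1\leq i\leq m),\\
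Y=X^{1/2}v\wedge\cdots\wedge X^{1/2}T^{m-1}v,\qquad Z=Y\wedge X^{1/2}T^mv.
\end{gather*}
Like $w$, these are polynomials of bounded degree divided by powers of $p=\det(1-xA)$. The matrix $T^{-1}$ is affine in $x$, and by Jacobi's identity for minors $p\bigwedge^iT$ is a polynomial of degree at most $n-i$. Since $W_i=(\bigwedge^iT)^i(T^{1-i}v\wedge\cdots\wedge v)$, its numerator has degree at most $i(n-i)+i(i-1)/2\leq d$ when $i\leq n$. Similarly, if $m<n$, the numerator of $Z$ has degree at most $m(n-m-1)+m(m+1)/2=d$.

Suppose the lemma fails. Then there is a sequence of triples $(A,X,v)$ with $\|w\|=1$ and $w_0,\ldots,w_d\to0$. Pass to a subsequence along which each of the functions above either vanishes identically or, divided by its norm, converges uniformly on the disc. Denote the limits by bars. Then $\bar w$ vanishes to order greater than $d$ at $0$. Fix a real $x_0$ in the disc at which none of the limits vanishes. Implied constants below are independent of real $x\in[-1/2,1/2]$ and of the sufficiently late term of the sequence.

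We may assume that $X$ is diagonal with decreasing entries, and that the coordinates split into consecutive blocks so that entries in one block are comparable, while ratios between different blocks tend to $0$ or $\infty$. For real $x$ we have $\frac23X\leq T(x)\leq2X$. So the ordered eigenvalues $t_l$ of $T(x)$ are comparable to those of $X$, and a unit eigenvector $\phi_l$ satisfies $|(\phi_l)_j|^2\lesssim\min(t_l/X_{jj},X_{jj}/t_l)$. Hence the spectral projection of $T(x)$ for a block tends to the coordinate projection for that block.

Put $u=T^\sigma v$, so that $|u(x)|\asymp|w(x)|$. We may assume $u(x_0)\to\bar u\neq0$. Choose a block in which $\bar u$ has a non-zero component. Let $\delta$ be an entry of $X$ in it, and let $S$ be the span of the later blocks. Call $i$ \emph{low} if $W_i\neq0$ and $\bar W_i(x_0)\in\bigwedge^iS$. The index $0$ is low.

\emph{Case 1: some $i\leq m$ is not low.} Take the least one; then $i\leq\dim S+1\leq n$. In the basis of wedges of the $\phi_l$, indexed by sets $J$ of size $i$, the determinant formula for divided differences gives
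\[
(W_{i-1}\wedge u)_J=[t_l:l\in J]_{t^{\sigma-1}}\,(W_i)_J,\qquad[t_l:l\in J]_{t^{\sigma-1}}\asymp\max_{l\in J}t_l^{\sigma-i}.
\]
The estimate follows from the Hermite--Genocchi formula, as $\sigma\geq i$. Now $\bar W_{i-1}(x_0)\wedge\bar u$ has a non-zero component with $i-1$ factors from $S$ and one from the chosen block. For such $J$ the largest $t_l$ is comparable to $\delta$, so $\delta^{\sigma-i}\|W_i\|\gtrsim\|W_{i-1}\|$. In particular $W_i\neq0$.

Let $P(x)$ project onto the wedges having at least one factor from the chosen block or an earlier one. For every real $x$,
\[
|w(x)|\,\|W_{i-1}\|\gtrsim|W_{i-1}(x)\wedge u(x)|\gtrsim\delta^{\sigma-i}|P(x)W_i(x)|.
\]
In the limit $|\bar w(x)|\gtrsim|P\bar W_i(x)|$, where $P$ is the constant orthogonal projection with kernel $\bigwedge^iS$. But $P\bar W_i$ is non-zero at $x_0$ and has a numerator of degree at most $d$, so it cannot vanish to order greater than $d$. This is a contradiction.

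\emph{Case 2: all $i\leq m$ are low.} Then $m<n$. If $\sigma=m$, then $\bar W_m(x_0)$ is proportional to $\bar W_{m-1}(x_0)\wedge\bar u\notin\bigwedge^mS$, which is impossible. So $\sigma=m+1/2$.

At $x_0$, the span of $Tv,\ldots,T^mv$ tends to a subspace of $S$. Every limit of the span of $T^{1/2}v,\ldots,T^{m-1/2}v$ then lies in $S$ too. Indeed, if unit vectors stay away from $S$, their normalized images under $T^{1/2}$ become orthogonal to $S$. Thus $u(x_0)$ stays at a positive distance from the latter span.

Exterior powers of $T$ and $X$ are comparable, so $|Y|\asymp|T^{1/2}v\wedge\cdots\wedge T^{m-1/2}v|$, and $|Z|$ is comparable to the length of the wedge of this product with $u$. Therefore $|Z(x_0)|\gtrsim|Y(x_0)|>0$, and $\|Z\|\gtrsim\|Y\|$. From $Z=Y\wedge w$ we get $|\bar w(x)|\gtrsim|\bar Z(x)|$, a contradiction as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
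Let $t_0=0$. If the claim fails, there are pencils with the spectrum of $A$ in $[-\varepsilon,\varepsilon]$, $\varepsilon\to0$, and vectors $v$ for which $r=v^*L^{-k-1}v$ satisfies $\langle f,r\rangle<0$. By Lemma \ref{jet} for $A/\varepsilon$ and Cauchy's estimates, we can normalize $\sum_{j\leq d}|w_j|=1$, and then $|w_j|\leq C2^j\varepsilon^{j-d}$. Pass to a subsequence along which $w_j\to\bar w_j$ for $j\leq d$.

For real $z=1/x$, $z^{k+1}r(z)$ equals $w^*w$ if $k$ is odd and $w^*(1-xA)^{-1}w$ if $k$ is even. Hence $r\to\sum_{i,j\leq d}\bar w_i^*\bar w_jz^{-k-1-i-j}$, and $\langle f,r\rangle\to\sum_{i,j}H_d(0)_{ij}\bar w_i^*\bar w_j>0$. This is a contradiction.
\end{proof}

\subsection{Matrices of size two}

Let $\lambda_1\leq\cdots\leq\lambda_n$ be the eigenvalues of $A$, and write $x_j=(z-\lambda_j)^{-1}$. Applying $X^{1/2}$ to an orthonormal eigenbasis of $A$ gives a basis $\xi_1,\ldots,\xi_n$ with
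\begin{equation}\label{spectral}
L^{-1}=\sum_{j=1}^nx_j\xi_j\xi_j^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (iii) for $n=2$]
Here $d=1$, and only sufficiency remains. We may take $v$ to be the first coordinate vector. Then
\[
\sum_{j\geq0}s^jv^*L^{-j-1}v=\frac1{L_{11}-s}+\frac{L_{12}L_{21}}{(L_{11}-s)\det L\,\det(1-sL^{-1})}.
\]
The entry $L_{11}$ is a positive multiple of $z-\tau$ with $\tau\in I$, and $L_{12}L_{21}$ is a non-negative polynomial of degree at most $2$. The reciprocal of
\[
\det(1-sL^{-1})=(1-s|\xi_1|^2x_1)(1-s|\xi_2|^2x_2)-s^2|\xi_1^*\xi_2|^2x_1x_2
\]
is a power series in $sx_1,sx_2$ with non-negative coefficients. So Lemma \ref{cone}, with $e=0$ or $1$, applies to every term in the coefficient of $s^k$.
\end{proof}

\subsection{Third and fourth derivatives}

In this subsection $k\in\{3,4\}$ and $H_{2n-3}$ is positive on $I$. By continuity it suffices to verify \eqref{criterion} when the $\lambda_j$ are distinct and the numbers $c_j=\xi_j^*v$ are non-zero. Changing the phases of the $\xi_j$, we make $c_j>0$.

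Let $p=\prod_j(z-\lambda_j)$ and $\Delta=[\lambda_1,\lambda_n]$. For $g=q/p^2$, with $q$ a real polynomial of degree at most $2n-2$, and for $\tau\in\Delta$, define
\[
Q_\tau(g)=\langle f,g^2(z-\tau)^{3-k}\rangle.
\]
For $t\in\Delta$ different from the $\lambda_j$, let $\kappa_t(g)$ be the sum of the residues of $g$ to the right of $t$. Finally put $\omega(\tau)=(\tau-\lambda_1)(\lambda_n-\tau)$.

\begin{lem}\label{good}
\begin{enumerate}[(i)]
\item If $q$ has a zero in $\Delta$, then $Q_\tau(g)\geq0$. If also $k=4$, then $\omega(\tau)Q_\tau(g)$ is concave on $\Delta$.
\item If $q>0$ on $\Delta$ and $\kappa_t(g)>0$ for some $t$, then $Q_\tau(g)\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a polynomial \emph{good} if it equals $(z-s)^2N$ with $s\in\Delta$, $N\geq0$ on $\R$ and $\deg N\leq4n-6$. Since $z-s$ is a convex combination of $z-\lambda_1$ and $z-\lambda_n$, we can expand $(z-s)^2$ and cancel each term against $p^4$. By Lemma \ref{cone}, $Q_\tau(g)\geq0$ whenever $q^2$ is a sum of good polynomials. For $k=4$ the same cancellation applies to
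\[
-\frac{d^2}{d\tau^2}\bigl(\omega(\tau)Q_\tau(g)\bigr)=2\left\langle f,\frac{(z-\lambda_1)(z-\lambda_n)q^2}{p^4(z-\tau)^3}\right\rangle.
\]
This proves (i).

For (ii), count a drop in degree as a zero at infinity, and call points of $(\R\cup\{\infty\})\setminus\Delta$ exterior. First note that
\begin{equation}\label{descartes}
\kappa_t(q/p^2)\leq0\quad\text{if $q>0$ on $\Delta$ and $q$ has $2n-2$ exterior zeros.}
\end{equation}
To see this, we may assume that the zeros are finite and simple. We have
\[
g(z)=\sum_j\frac{a_j}{(z-\lambda_j)^2}+\int_\Delta\frac{\kappa_t(g)}{(z-t)^2}\,dt,\qquad a_j>0.
\]
Up to positive factors, a M\"obius map turns the kernel $(z-t)^{-2}$ into $(x+y)^{-2}=\int_0^\infty se^{-xs}e^{-ys}ds$ with $x,y>0$. This kernel is variation diminishing \cite{Kar}. So the $n$ numbers $a_j$, interlaced with the $n-1$ values of $\kappa_t(g)$, change sign $2n-2$ times, which gives \eqref{descartes}.

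Now write the $q$ of (ii) as $KN$, where $K>0$ on $\Delta$ has only exterior zeros, $2n-2-2s$ in number, and $N\geq0$ on $\R$ has degree at most $2s$. We claim that $\kappa_t(KN/p^2)>0$ forces $N$ to be a sum of non-negative polynomials of degree at most $2s$, each with a zero in $\Delta$. Then $q^2=(K^2N)N$ is a sum of good polynomials.

We use induction on $s$. The case $s=0$ is excluded by \eqref{descartes}. Let $s\geq1$; we may assume $N(\lambda_1)>0$. Choose $c\geq0$ so that $N_1=N-c(z-\lambda_1)^{2s}$ is non-negative and has a double zero in $\R\cup\{\infty\}$. A limiting case of \eqref{descartes} gives $\kappa_t(K(z-\lambda_1)^{2s}/p^2)\leq0$, so $\kappa_t(KN_1/p^2)>0$. If the double zero is in $\Delta$, we are done. If not, move it from $N_1$ to $K$ and use the induction hypothesis.
\end{proof}

View $\C^n$ as a real space with inner product $(\eta,\eta')=\operatorname{Re}\eta^*\eta'$, and set $\xi_{n+j}=i\xi_j$, $\lambda_{n+j}=\lambda_j$, $x_{n+j}=x_j$. Below, $\alpha$ runs from $1$ to $2n$, and Latin indices from $1$ to $n$. By \eqref{spectral}, for real $z$,
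\[
g_\eta:=(\eta,L^{-2}v)=\sum_{\alpha,l}c_l(\eta,\xi_\alpha)(\xi_l,\xi_\alpha)x_\alpha x_l.
\]
The value of $p^2g_\eta$ at $\lambda_l$ is a positive multiple of $(\eta,\xi_l)$, and
\begin{equation}\label{cut}
\kappa_t(g_\eta)=\sum_{t\text{ between }\lambda_\alpha\text{ and }\lambda_l}\frac{c_l(\eta,\xi_\alpha)(\xi_l,\xi_\alpha)}{|\lambda_l-\lambda_\alpha|}.
\end{equation}
Write $g_\alpha=g_{\xi_\alpha}$, and let $J$ be the set of $\alpha$ with $Q_{\lambda_\alpha}(g_\alpha)<0$. Since $(\xi_{n+j},\xi_j)=0$, Lemma \ref{good} shows that $J\subset\{1,\ldots,n\}$ and that
\begin{equation}\label{bad}
(\xi_j,\xi_l)>0\quad\text{and}\quad\kappa_t(g_j)\leq0\qquad\text{for $j\in J$ and all $l$ and $t$.}
\end{equation}
If $1\in J$, then \eqref{cut} for $\eta=\xi_1$ and $t\in(\lambda_1,\lambda_2)$ has only non-negative terms, and some are positive. This contradicts \eqref{bad}. Hence $1\notin J$, and likewise $n\notin J$.

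\begin{proof}[Proof of Theorem \ref{main} (iii) for $k\leq4$]
The cases $k=1,2$ are Theorem \ref{old}. For $k=3$, complete $\xi_1/|\xi_1|$ to a real orthonormal basis of $\C^n$. Then $v^*L^{-4}v=\sum_\eta g_\eta^2$, summed over the basis. The first term pairs non-negatively with $f$ because $1\notin J$. The others do so because $p^2g_\eta$ vanishes at $\lambda_1$.

For $k=4$, \eqref{spectral} gives $\langle f,v^*L^{-5}v\rangle=\sum_\alpha Q_{\lambda_\alpha}(g_\alpha)$, and we must show that the positive terms outweigh the negative ones. For $j\in J$ put $\pi_j=-Q_{\lambda_j}(g_j)>0$ and
\[
\beta_j(\tau,\alpha)=\sum_{l:\ \lambda_j\text{ strictly between }\tau\text{ and }\lambda_l}\frac{c_l(\xi_j,\xi_\alpha)(\xi_l,\xi_\alpha)}{|\lambda_l-\tau|}\qquad(\tau\in\Delta,\ \tau\neq\lambda_j).
\]
Define $\beta_j(\lambda_j,\alpha)$ as a one-sided limit, using for all $\alpha$ the side that makes $\beta_j(\lambda_j,j)$ larger. Take $t$ close to $\lambda_j$ on the opposite side. The sum $\sum_\alpha\beta_j(\lambda_\alpha,\alpha)$ is then \eqref{cut} for $\eta=\xi_j$, with the non-negative terms $l=j$ omitted. By \eqref{bad},
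\begin{equation}\label{budget}
\sum_\alpha\beta_j(\lambda_\alpha,\alpha)\leq0.
\end{equation}

The numbers $b_{ij}=\beta_j(\lambda_i,i)$, $i,j\in J$, are positive. By Brouwer's theorem the map $\theta_i\mapsto\max(0,\pi_i-\sum_{j\neq i}b_{ij}\theta_j)/b_{ii}$ of the box $\prod_i[0,\pi_i/b_{ii}]$ has a fixed point $\theta$. With $\beta=\sum_j\theta_j\beta_j$ this means that $\beta(\lambda_i,i)\geq\pi_i$ for $i\in J$, with equality if $\theta_i>0$. In view of \eqref{budget} it is enough to prove
\begin{equation}\label{payment}
Q_{\lambda_\alpha}(g_\alpha)+\beta(\lambda_\alpha,\alpha)\geq0\quad\text{for every }\alpha.
\end{equation}

For $\alpha\in J$ this holds by the choice of $\theta$. Fix $\alpha\notin J$. Write $\beta(\tau,\alpha)$ as a sum over pairs $(j,l)$, and let $\beta^-(\tau)$ be minus the sum of its negative terms. We may assume that negative terms occur for some $\tau$. Then $p^2g_\alpha$ changes sign on $\Delta$, so Lemma \ref{good} (i) applies to $g_\alpha$.

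Let $\theta_i>0$, and let $(j,l)$ give a negative term. The numbers $\rho=(\xi_j,\xi_\alpha)/(\xi_j,\xi_i)$ and $\rho'=(\xi_l,\xi_\alpha)/(\xi_l,\xi_i)$ have opposite signs. The function
\[
s\mapsto Q_{\lambda_i}(g_\alpha-sg_i)+\pi_i(s-\rho)(s-\rho')
\]
is affine, and it is non-negative at $\rho$ and $\rho'$ by Lemma \ref{good} (i). It is thus non-negative at $0$, that is,
\[
Q_{\lambda_i}(g_\alpha)\,(\xi_j,\xi_i)(\xi_l,\xi_i)\geq\pi_i\,|(\xi_j,\xi_\alpha)(\xi_l,\xi_\alpha)|.
\]
Sum this over the negative terms present in either one-sided limit at $\lambda_i$, with weights $\theta_jc_l/|\lambda_l-\lambda_i|$. All terms of $\beta(\lambda_i\pm,i)$ are non-negative and their sum is at most $\pi_i$. We obtain $Q_{\lambda_i}(g_\alpha)\geq\beta^-(\lambda_i\pm)$.

Cut $\Delta$ at the points $\lambda_i$ with $\theta_i>0$. On each piece $\omega\beta^-$ is convex, since $\omega(\tau)/|\lambda_l-\tau|$ differs from $\omega(\lambda_l)/|\lambda_l-\tau|$ by an affine function. So $\omega(\tau)(Q_\tau(g_\alpha)-\beta^-(\tau))$ is concave on the piece, and it has non-negative limits at both ends. Hence $Q_\tau(g_\alpha)\geq\beta^-(\tau)$ inside each piece, and also in the one-sided limits. This proves \eqref{payment}.
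\end{proof}

\section{Failure of the local property}

Here $d=n(n-1)/2$, the value of $d(n,k)$ for large $k$. We shall contradict Lemma \ref{poles} with $j=3$, in a limit where $L^{-k-1}$ becomes an exponential.

\subsection{Construction on a cubic}

Take real symmetric $3\times3$ matrices $A,B$ such that the projective cubic $\Gamma=\{\det(x_0-x_1A-x_2B)=0\}$ is smooth; a generic pair will do. Its real part consists of a pseudoline and an oval, and the points inside the oval are the definite matrices. We identify $\Gamma$ with $\C/(\Z+i\tau\Z)$, $\tau>0$, with a coordinate $u$ for which the oval is $\operatorname{Im}u=0$ and the pseudoline is $\operatorname{Im}u=\tau/2$. By Abel's theorem the three points on a line have a constant sum $h$. Moving the origin along the oval, we arrange $h=1/4+i\tau/2$.

On $\Gamma$ the adjugate matrix is symmetric, has rank one and has quadratic entries. So the dual of the line bundle of kernels has square $\mathcal O(2)$, and its degree is $3$. The divisors of its meromorphic sections have a constant sum $c_0$. As the bundle is real, $\operatorname{Im}c_0\in\{0,\tau/2\}$.

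For small $\eta>0$ the points $u_1=\eta$, $u_2=h$, $u_3=-\eta$ are collinear. By a change of basis and a congruence, we make their line $x_1=0$ and make a point of it inside the oval the identity matrix. Changing the signs of $B$ and $A$ if necessary, we can assume two more things. First, $u_1,u_2,u_3$ correspond to the eigenvalues $b_1>b_2>b_3$ of $B$. Second, the graph of the largest eigenvalue $\lambda_1(w)$ of $A+wB$ is the arc $\eta<u<1-\eta$, with $w\to+\infty$ as $u\downarrow u_1$.

The tangent at $u=1/2$ passes through $u_2$, so its slope is $b_2$. By strict convexity $\lambda_1'>b_2$ for $\eta<u<1/2$.

With $q=e^{-\pi\tau}$, consider the theta functions
\begin{align*}
\Theta_1(u)&=\sin\pi u\prod_{l\geq1}(1-2q^{2l}\cos2\pi u+q^{4l}),\\
\Theta_4(u)&=\prod_{l\geq1}(1-2q^{2l-1}\cos2\pi u+q^{4l-2}),
\end{align*}
whose zeros are $0$ and $i\tau/2$ respectively, modulo the lattice. Put
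\[
U(u)=\frac{\Theta_1(u-u_1)^2}{\Theta_1(u-u_3)\,\Theta_4(u-\operatorname{Re}u_2)}.
\]
In the limit $\eta=0$ we have $(\log U)'(1/2)=-(\log\Theta_4)'(1/4)<0$. We can therefore fix $u_0<1/2$, then $\eta$, and then $t\in\R$ and $c>0$, so that
\begin{equation}\label{open}
b_2<t<\lambda_1'(w(u_0))<b_1,\qquad(\log U)'(u_0)<-c.
\end{equation}

Now consider $M(w)=A+w(B+\vartheta A)$, with $\vartheta$ in a small fixed interval around $0$. This rotates the line at infinity. The quantities $u_i$, $b_i$, $\lambda_1$ and $U$ depend smoothly on $\vartheta$, \eqref{open} persists, and $du_1/d\vartheta$ stays away from $0$. None of these choices depends on $n$.

Let $\lambda_i(w)=b_iw+O(1)$ and $\psi_i(w)$ be the eigenvalues and orthonormal eigenvectors of $M(w)$ for large $w>0$. They continue meromorphically to $w=\infty$, where the $\psi_i$ are analytic. For large $n$ choose $E_2\in\{0,1\}$ so that $c_0+(n-3)h+E_2u_2$ lies on the oval, and set
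\[
E_1=\tfrac12(n-3)(n-4)-E_2,\qquad E_3=0,\qquad o_i=n-3+E_i.
\]
Then $o_1+o_2+o_3+3=d$. The real polynomial vectors $y$ with $\psi_i^Ty=O(w^{o_i})$ for $i=1,2,3$ form a space $\mathcal Y_\vartheta$ of dimension at least $3(o_1+1)-(o_1-o_2)-(o_1-o_3)=d$.

A non-zero $y\in\mathcal Y_\vartheta$ defines a non-zero meromorphic section of the dual kernel bundle. Its divisor is $P_1+\cdots+P_d-\sum_io_iu_i$ for some points $P_l$, and
\begin{equation}\label{abel}
\sum_{l=1}^d(P_l-u_1)=c_0+(n-3)h+E_2u_2-(3n-6+E_2)u_1=:\Phi(\vartheta)\in\R/\Z.
\end{equation}
For large $n$, $\Phi$ has non-vanishing derivative and winds around the circle more than once. So it has an interior zero $\vartheta_0$, and for small $\varepsilon>0$ there is $\vartheta_\varepsilon\to\vartheta_0$ with $\Phi(\vartheta_\varepsilon)=\varepsilon d(d+1)/2$. Let $M_\varepsilon$ and $M_0$ be the corresponding matrices $M$.

Choose $y_\varepsilon\in\mathcal Y_{\vartheta_\varepsilon}$, with coefficient vector of length one, whose section vanishes at $u_1+l\varepsilon$ for $1\leq l<d$. By \eqref{abel} it vanishes at $u_1+d\varepsilon$ too. In the coordinate $w$,
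\begin{equation}\label{zeros}
(\psi_1^Ty_\varepsilon)(w_l)=0,\qquad\varepsilon w_l\to c'/l\qquad(1\leq l\leq d),
\end{equation}
with $c'>0$. Along a sequence $\varepsilon\to0$ we have $y_\varepsilon\to y_0\in\mathcal Y_{\vartheta_0}\setminus\{0\}$, and by Hurwitz's theorem $\psi_1^Ty_0=O(w^{o_1-d})$.

\subsection{Negativity of the weight}

For $M$ and $y$ as above, put $F(w)=y(w)^Te^{M(w)}y(w)$. We represent $F$ as a Laplace transform by contour integrals of the kind used by Stahl \cite{Sta}. Near infinity
\[
F(w)=\sum_{i=1}^3e^{\lambda_i(w)}(\psi_i^Ty)^2=\sum_{i=1}^3e^{b_iw}\sum_{l\geq-2o_i}g_{il}w^{-l}.
\]
For $l\geq1$ and $w>0$ we have $e^{b_iw}w^{-l}=\int_{-\infty}^{b_i}e^{sw}(b_i-s)^{l-1}ds/(l-1)!$. Thus $F(w)=\nu(s\mapsto e^{sw})$, where the distribution $\nu$ is a combination of derivatives of point masses at the $b_i$, plus the density
\[
\nu(s)=\sum_{b_i>s}\frac1{2\pi i}\oint e^{\lambda_i(w)-sw}(\psi_i^Ty)^2\,dw.
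\]
The integrals are over a large circle. As $F$ is entire, the density vanishes for $s<b_3$, so $\nu$ is supported in $[b_3,b_1]$. Write $F_\varepsilon,\nu_\varepsilon$ for the objects attached to $(M_\varepsilon,y_\varepsilon)$. The formulas show that $\nu_\varepsilon(\varphi)\to\nu_0(\varphi)$ for smooth $\varphi$.

For $x>0$ we may replace all the pairs $(M(w),y(w))$ by $(xM(w/x),y(w/x))$. This preserves the $b_i$, the $o_i$ and the form of \eqref{zeros}.

\begin{lem}\label{negative}
If $n$ is large, then $\nu_0(t)<0$ after a suitable such rescaling.
\end{lem}
\begin{proof}
The form
\[
\varpi=(\psi_1^Ty_0)^2dw=\frac{y_0^T\operatorname{adj}(\lambda-M_0)y_0}{\partial_\lambda\det(\lambda-M_0)}\,dw
\]
is meromorphic on $\Gamma$ and holomorphic on its affine part. Its poles at $u_2,u_3$ have orders at most $2o_2+2$ and $2o_3+2$. At $u_1$ it vanishes to order at least $2(d-o_1)-2$, which is the sum of these two numbers. Since $\Gamma$ has genus one, this determines the divisor, and
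\begin{equation}\label{theta}
\varpi=\mathrm{const}\cdot U(u)^{2n-4}\left(\frac{\Theta_1(u-u_1)}{\Theta_4(u-\operatorname{Re}u_2)}\right)^{2E_2}du.
\end{equation}
Indeed, the quotient of the two sides has an entire, doubly periodic logarithmic derivative. It is therefore an exponential, and being real and $1$-periodic on $\R$, it is constant.

By \eqref{open}, $s=\lambda_1(w)-tw$ decreases from $\infty$ to some $s_0$, with $ds/du<0$, as $u$ increases from $u_1$ to $u_0$. The function $\Omega=\varpi/ds$ is positive and analytic on $[s_0,\infty)$, and it is analytic and zero at infinity. By \eqref{open} and \eqref{theta},
\[
\frac{d}{du}\log\Omega\Big|_{u_0}\leq-(2n-4)c+O(1)<0
\]
for large $n$. Hence $\Omega'(s_0)>0$.

After rescaling by $x$, we have $\nu_0(t)=xG(x)$ with $G(x)=\frac1{2\pi i}\oint e^{xs}\Omega(s)\,ds$. Termwise integration gives $\Omega(s)=\int_0^\infty e^{-xs}G(x)\,dx$ for large $s$. Suppose $G\geq0$ on $(0,\infty)$. By Landau's theorem \cite[Chapter II, \S5]{Wid}, a finite abscissa of convergence of this integral would be a singular point of $\Omega$. So the representation holds near $s_0$, and it gives $\Omega'(s_0)\leq0$. This contradiction shows that $G(x)<0$ for some $x>0$.
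\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{failure}]
Rescale as in Lemma \ref{negative}. Choose $t_1\in(b_2,t)$, a smooth $\chi\geq0$ with compact support in $(t_1,b_1)$, and $\rho>0$, such that $\nu_0(\chi+\rho)<0$. Put
\[
\varphi_\varepsilon(s)=\chi(s)+\rho+\sum_{l=1}^de^{w_l(s-t_1)}.
\]
By \eqref{zeros}, $0\leq F_\varepsilon(w_l)\leq e^{\lambda_2(w_l)}|y_\varepsilon(w_l)|^2=o(e^{t_1w_l})$. So $\nu_\varepsilon(\varphi_\varepsilon)<0$ for small $\varepsilon$ in our sequence.

We claim that $(\varphi_\varepsilon^{(i+j)}(s))_{0\leq i,j\leq d}$ is positive definite for all $s$ when $\varepsilon$ is small. On the coefficients of a non-zero real polynomial $R$ of degree at most $d$, its quadratic form is
\[
(R(\partial)^2\chi)(s)+\rho R(0)^2+\sum_{l=1}^dR(w_l)^2e^{w_l(s-t_1)}.
\]
Off the support of $\chi$ this is strictly positive. By \eqref{zeros}, the Lagrange basis for the nodes $0,w_1,\ldots,w_d$ tends coefficientwise to $1,0,\ldots,0$. Thus, uniformly in $s$,
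\[
R(\partial)^2\chi=R(0)^2\chi+o(1)\Bigl(R(0)^2+\sum_lR(w_l)^2\Bigr).
\]
On the support of $\chi$ the exponentials are at least $1$, and the claim follows.

Fix such an $\varepsilon$ and drop it from the notation. Let $I$ be a bounded open interval containing $0$ and $[b_3,b_1]$. Approximating $\varphi_\varepsilon$ together with finitely many derivatives, we get a polynomial $\varphi$ with $\nu(\varphi)<0$ and $(\varphi^{(i+j)})_{0\leq i,j\leq d}$ positive definite on $\bar I$.

Let $f$ be a polynomial with $f^{(k)}=\varphi$. As $k\to\infty$,
\[
k!\,k^{i+j}(H_d)_{ij}\to\varphi^{(i+j)}
\]
uniformly on $\bar I$. So $H_d$ is positive definite there for all large $k$.

For large $k$, $L(z)=z(1-M(k/z)/k)$ is a $3\times3$ pencil on $I$, and $L(0)$ has the simple eigenvalues $-b_i$. The vector $V(z)=y(k/z)$ is admissible with $\mu=0$, because $E_1,E_2,E_3$ arise from an assignment of the numbers $0,1,\ldots,n-4$. Moreover $V^TL^{-k-1}V=z^{-k-1}\sum_ia_{k,i}(k/z)^i$, where
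\[
\sum_ia_{k,i}w^i=y(w)^T(1-M(w)/k)^{-k-1}y(w)\to F(w)
\]
locally uniformly. As $\varphi$ is a polynomial, the following sums have boundedly many terms, and
\[
k!\,\langle f,V^TL^{-k-1}V\rangle=\sum_ia_{k,i}\frac{k!\,k^i}{(k+i)!}\varphi^{(i)}(0)\to\sum_i\frac{F^{(i)}(0)}{i!}\varphi^{(i)}(0)=\nu(\varphi)<0.
\]
By Lemma \ref{poles}, $f$ is not matrix $k$-tone of order $n$ on $I$ once $k$ is large.
\end{proof}

\section{Characterizations for the matrix $k$-tonicity}\label{last}

We finish by removing the smoothness assumption and relating the Hankel condition to matrix monotonicity.

\begin{thm}\label{complete}
For $f:I\to\R$ consider the following conditions.
\begin{enumerate}[(i)]
\item $f$ is matrix $k$-tone of order $n$.
\item $f\in C^{k+2d-2}(I)$, $f^{(k+2d-2)}$ is convex, and $H_d$ is positive almost everywhere.
\item $f\in C^k(I)$, and $x\mapsto[x,\tau_1,\ldots,\tau_{k-1}]_f$ is $(d+1)$-monotone for all $\tau_1,\ldots,\tau_{k-1}\in I$.
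\end{enumerate}
Then (i) implies (ii), and (ii) is equivalent to (iii). If $k\leq4$ or $n=2$, all three are equivalent.
\end{thm}
\begin{proof}
First let $f$ be smooth. The relations between (i) and (ii) are in Theorem \ref{main}. The Loewner matrix of the function in (iii) at $\lambda_0,\ldots,\lambda_d$ has the quadratic form $\langle f,(\sum_ic_i(z-\lambda_i)^{-1})^2/\prod_l(z-\tau_l)\rangle$. So (ii) implies (iii), by Lemma \ref{cone} and Loewner's criterion \cite{Low}. Conversely, take all $\tau_l=t$. The Hankel matrix at $t$ which Theorem \ref{old} attaches to this $(d+1)$-monotone function is $H_d(t)$.

In general, each condition makes $f$ continuous; for (i) this is Theorem \ref{fhr}. Condition (ii) says exactly that $H_d$ is positive as a matrix of distributions. Indeed, positivity of its last diagonal entry is the stated regularity, and only that entry can then have a singular part. All three conditions pass to convolutions of $f$ with non-negative mollifiers. If all these convolutions satisfy (i) or (ii), so does $f$. The same holds for (iii) when $f\in C^k$, which (ii) guarantees. The theorem follows from the smooth case.
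\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
Condition (ii) of Theorem \ref{complete} is local, which gives the first claim. For the second, take $f$ and $I$ from Theorem \ref{failure}. By Theorem \ref{main} (ii), $\bar I$ is covered by finitely many open intervals on which $f$ is matrix $k$-tone of order $n$. If the property were local, $f$ would have it on $I$.
\end{proof}

\begin{cor}
Every $(2n-1)$-monotone function is matrix $3$-tone of order $n$, and every $(2n-1)$-convex function is matrix $4$-tone of order $n$.
\end{cor}
\begin{proof}
The matrix $H_{2n-3}$ for $k+2$ is the lower right corner of the matrix $H_{2n-2}$ for $k$. Apply Theorem \ref{complete}.
\end{proof}

\begin{rem}
For all $n$ and $k$, positivity of the larger matrix $H_{m(n-1)}$ on $I$ is sufficient for a smooth $f$. This follows from Lemma \ref{cone} and \eqref{spectral}, since $L^{-m}v$ is a polynomial of degree at most $m(n-1)$ divided by $(\det L)^m$. We do not know the smallest $k$ or $n$ for which $H_d$ is insufficient; the first open cases are $k=5$ and $n=3$. Nor do we know whether definiteness in Theorem \ref{main} (ii) can be weakened to semi-definiteness in a neighbourhood of $t_0$.
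\end{rem}

\end{document}
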